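# EQUILIBRIUM AND TOPOLOGICAL ENTROPY OF STEEP FERMI-PASTA-ULAM CHAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Fermi-Pasta-Ulam (FPU) chain of $N$ particles with a potential of degree $m$, the modulational estimate predicts a Kolmogorov-Sinai entropy of order $N\Omega m^{1/4}$, where $\Omega\propto(E/N)^{1/2-1/m}$. We prove that for $\Omega\ge1$ the microcanonical entropy is at most $CN(1+\Omega m^{-1}\log^2m)$, with an absolute constant $C$. The estimate therefore fails by an unbounded factor for steep potentials, even at high energy and in the thermodynamic limit. We also prove that its scaling law holds for the topological entropy: for every large $m$, this entropy is of order $N\Omega$ at high energy.

PACS numbers: 05.45.-a, 05.45.Jn, 63.20.Ry

How the strength of chaos depends on energy and size in a large Hamiltonian system is known mostly from simulations. For the FPU chain they indicate an extensive Kolmogorov-Sinai (KS) entropy [1]. Analytical accounts use random matrices [2], Riemannian geometry [3] or modulational instability [4,5], and each contains an uncontrolled step. Dauxois, Ruffo and Torcini (DRT) [4] identified the KS entropy with the sum of the instability rates of the $\pi$-mode. Their formula for the maximal Lyapunov exponent fits simulations for potentials of degree 4, 6 and 8 [4,5], and they extended it to all even degrees and to the hard-wall limit. They compared it with Chirikov's estimate for the standard map, which has now been proved to leading order [6,7]. We know of no such theorem for the chain (see [8] for a survey of rigorous results).

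Here we prove two bounds for the deterministic chain, both uniform in its length. The first, Eq. (11), disproves the DRT identification for steep potentials and replaces a prefactor that grows with the degree by one that vanishes. The limiting square-well chain is known to be integrable [9], but this alone does not control infinite-time exponents. The second, Eq. (16), shows that steep chains nevertheless carry extensive chaos with the DRT energy scaling. To our knowledge it is the first extensive lower bound on the entropy of an FPU chain.

The particles lie on a ring and obey

$$\ddot u_n=u_{n+1}+u_{n-1}-2u_n+\beta\left[(u_{n+1}-u_n)^{2p+1}-(u_n-u_{n-1})^{2p+1}\right],\tag{1}$$

with $\beta>0$ and integer $p\ge1$. Put $m=2p+2$, $\varepsilon=E/N$ and

$$a=(m\varepsilon/\beta)^{1/m},\qquad \Omega=\sqrt\varepsilon/a=(\beta/m)^{1/m}\,\varepsilon^{1/2-1/m}.\tag{2}$$

With lengths in units of $a$ and times in units of $1/\Omega$, the energy surface becomes

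$$\sum_n\left[\tfrac12\dot q_n^2+V(r_n)\right]=N,\qquad V(r)=U(r)+\tfrac12\mu r^2,\qquad U(r)=r^m,\tag{3}$$

where $r_n=q_{n+1}-q_n$ and $\mu=\Omega^{-2}$. We calculate in these units and state the results in the original ones.

We assume $\Omega\ge1$, set the total momentum to zero and identify translates, so the surface is compact. Brackets denote the microcanonical average, and ergodicity is not assumed. Pesin's formula [10] gives $S_{KS}=\langle\lambda_1+\dots+\lambda_N\rangle$, where the $\lambda_i$ are the $N$ largest exponents in decreasing order. The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

DRT propose $S_{KS}\simeq S_{IE}$ and $\lambda_1\simeq2S_{IE}/N$, with

$$S_{IE}=2\sum_{i=1}^{N/2}\mathrm{Re}\left[\sqrt{4(1+\alpha)(1+2\alpha)\chi_i+\alpha^2\chi_i^2}-1-\alpha-(1+2\alpha)\chi_i\right]^{1/2}.\tag{4}$$

Here $\chi_i=\cos^2(\pi i/N)$, $\alpha=\beta\,4^{-p}\binom{2p+1}{p}\hat r^{2p}$, and $\hat r$ is the bond amplitude of the $\pi$-mode. Since $1/2\le(\hat r/a)^m\le1$, we have $1\le\alpha\asymp\sqrt m\,\Omega^2$. Each term is at most $C\sqrt\alpha$, and is at least $c\sqrt\alpha$ when $0.6\le\chi_i\le0.95$. Thus, for even $N\ge6$,

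$$S_{IE}\asymp N\,\Omega\,m^{1/4}.\tag{5}$$

To bound the true entropy we need one fact about equilibrium. Let $N\ge5$, and let $g$ be the joint density of $r_{n-1},r_n,r_{n+1}$ and $v=\dot r_n$. We claim that

$$g\le C\exp(-\mathcal E/10),\qquad \mathcal E=v^2/4+\sum_{|j-n|\le1}V(r_j).\tag{6}$$

Integrating out the other $N-2$ velocity components shows that $g$ is proportional to $G(N-\mathcal E,\sigma)$, where $\sigma=-(r_{n-1}+r_n+r_{n+1})$ and

$$G(F,\sigma)=\int_{\sum r_j=\sigma}\Big(F-\sum V(r_j)\Big)_+^{(N-4)/2}.$$

The sums run over the other $N-3$ bonds. By Prékopa's theorem on marginals, $G$ is log-concave in $\sigma$. It is also even, so it is largest at $\sigma=0$. Hence

$$g\le g(0)\,(1-\mathcal E/N)_+^{(N-4)/2}\le g(0)\exp(-\mathcal E/10).$$

It remains to bound $g(0)$. The map $r_j\mapsto(1-1/N)r_j+\sigma/(N-3)$ sends the plane of sum zero onto that of sum $\sigma$. By convexity of $V$, whenever $\mathcal E+V(N\sigma/(N-3))\le1$ it gives

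$$G(N-\mathcal E,\sigma)\ge(1-1/N)^{3(N-4)/2}\,G(N,0)\ge c\,G(N,0).$$

This condition holds on the box $|r_j|\le1/20$, $|v|\le1$. Normalization then gives $g(0)\le C$, which proves (6).

We next bound the exponents in a moving frame, a standard device (see, e.g., [11]). For a matrix $M$, let $\Lambda(M)$ be the sum of the logarithms of its singular values exceeding one. It equals $\log\max_j\|\wedge^jM\|$, so it is subadditive under products. Also $\Lambda(I+M)\le\|M\|_1$, the trace norm.

Write the tangent equation as $\dot\xi=\mathcal A\xi$. Let $B$ be a matrix function on the energy surface, bounded together with its inverse and piecewise smooth along almost every orbit. Subadditivity for the evolution of $B^{-1}\xi$, together with invariance of the measure, yields

$$\Big\langle\sum_{i\le N}\lambda_i\Big\rangle\le\big\langle\|B^{-1}(\mathcal AB-\dot B)\|_1\big\rangle+\Big\langle\sum_{\text{jumps in }[0,1]}\Lambda(B_+^{-1}B_-)\Big\rangle,\tag{7}$$

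where $B_-$ and $B_+$ are the values before and after a jump. We call the contributions to the right side costs, and seek a frame in which two-body collisions cost almost nothing.

Set $\kappa=\max(1/m,\sqrt\mu)$ and $k(r)=m|r|^{m/2-1}$, so that $U''\le k^2$. Call a bond *stiff* if $k(r)>\kappa$. This means $|r|>\rho$, where $0<1-\rho\le8m^{-1}\log m$. Consequently

$$\int_{|r|>\rho}(1+U)\,e^{-U/10}\,dr\le C\,\frac{\log m}{m}.\tag{8}$$

Stiff bonds join the particles into clusters. For a single particle we use the coordinates $(\kappa^{1/2}\delta q,\kappa^{-1/2}\delta\dot q)$. For each particle in a cluster of three or more we use $(m^{1/2}\delta q,m^{-1/2}\delta\dot q)$.

For a pair, we treat $(\delta q_n+\delta q_{n+1})/\sqrt2$ as a single particle. For its relative motion we put $w^2=v^2+4U(r)$ and write $(\delta r,\delta v)^T=R\,(a_1,a_2)^T$, with

$$R=\frac1w\begin{pmatrix}v&2r/m\\-2U'&v\end{pmatrix}=\begin{pmatrix}\cos\theta&k^{-1}\sin\theta\\-k\sin\theta&\cos\theta\end{pmatrix}.\tag{9}$$

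Here $\cos\theta=v/w$ and $\sin\theta=2\,\mathrm{sgn}(r)\sqrt U/w$. The relative coordinates are $(\kappa^{1/2}a_1,\kappa^{-1/2}a_2)/\sqrt2$.

This frame is symplectic. Because $k\ge\kappa$ in a pair, every linear form $\delta q_n$ has norm at most $\kappa^{-1/2}$ in it. A stiffness $K$ on bond $n$ adds to the generator a rank-one term, whose trace norm is $K$ times the squared norm of the form $\delta r_n$. There are four kinds of cost.

(i) The harmonic terms and the nonstiff bonds have stiffness at most $2\kappa^2$, so they cost at most $8\kappa$ per bond. Free motion of a single particle, or of the centre of a pair, costs $\kappa$.

(ii) In a pair, $\dot v=-2U'(r)+f$ with $|f|\le C\kappa^2(1+|r|)$. The relative generator left after (i) is $\mathcal A_0=\begin{pmatrix}0&1\\-2U''&0\end{pmatrix}$. Differentiating (9) and using $rU''=(m-1)U'$ gives the exact identity

$$R^{-1}(\mathcal A_0R-\dot R)=\begin{pmatrix}0&1-2/m\\0&0\end{pmatrix}+\frac{f\sin\theta}{w}\begin{pmatrix}0&1/k\\-k&0\end{pmatrix}.\tag{10}$$

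The large stiffness has cancelled. The cost is at most $\kappa+4|fU'|/(\kappa w^2)$. By (6), with $U$ as integration variable, its mean is at most

$$\kappa+C\kappa\int_0^\infty dU\int_{-\infty}^{\infty}dv\,\frac{(1+U)e^{-U/10}}{v^2+4U}\le C\kappa.$$

(iii) In a larger cluster each particle costs $m$, and each bond costs $2U''/m\le2m(1+U)$. Each of these can be assigned to two adjacent stiff bonds. By (6) and (8), the mean total cost is at most $CNm(m^{-1}\log m)^2$.

(iv) The frame jumps when some $|r_n|$ crosses $\rho$. Almost every orbit makes these crossings transversally and one at a time, since the exceptions have codimension two. If neither neighbouring bond is stiff, two single particles become a pair or conversely. At that moment $k=\kappa$, so by (9) the change of coordinates is orthogonal and costs nothing.

If a neighbouring bond is stiff, the change involves at most four particles, and

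$$\Lambda\le C\,[\log m+U(r_{n-1})+U(r_{n+1})].$$

The mean cost per unit time is bounded by integrating this against the flux $|v|g$ at $r_n=\pm\rho$, over the region where a neighbour is stiff. By (6) and (8), the result is at most $Cm^{-1}\log^2m$ per bond.

Adding the four costs and restoring the time unit proves the first result. *For all $p\ge1$, $N\ge5$ and $\Omega\ge1$,*

$$\boxed{\;S_{KS}\le C\,N\left(1+\Omega\,\frac{\log^2m}{m}\right).\;}\tag{11}$$

Comparison with (5) shows that $S_{KS}/S_{IE}\to0$ as $m\to\infty$, uniformly in $N$ and in $\Omega\ge1$. For $\Omega\ge m$ we obtain

$$\frac{S_{KS}}{S_{IE}}\le C\,\frac{\log^2m}{m^{5/4}},\qquad \langle\lambda_j\rangle\le C\,\frac Nj\,\Omega\,\frac{\log^2m}{m}.\tag{12}$$

The DRT formula for $\lambda_1$ itself thus fails whenever $N\ll m^{5/4}/\log^2m$. The proof also covers the chain without harmonic term, with the $1$ in (11) omitted. The increase of the exponents with the degree, seen numerically in that chain [12], must therefore eventually reverse.

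Exact Floquet rates would not repair the estimate. For $\mu=0$, the half-period monodromy of a perturbation of the $\pi$-mode has trace [13]

$$\frac{2}{\sin(\pi/m)}\cos\left[\frac{\pi}{2m}\sqrt{(m-2)^2+8m(m-1)\chi_i}\right].$$

For fixed $0<\chi_i<1$ this gives a rate of order $\Omega\log m$, still far above (12).

We now turn to the lower bound on the topological entropy $S_{\rm top}$. Let $N\ge20$ and $\Omega\ge2^m$, and let $o(1)$ refer to $m\to\infty$, uniformly in $N$ and $\Omega$. We cut the chain into weakly coupled cells, some of which choose between different collision sequences. Part of this freedom produces entropy, and the rest keeps energy and momentum from drifting between cells. We borrow the ideas of corner scattering [14], of shadowing collision chains in an anti-integrable limit [15], and of steering slow variables by symbolic choices [16].

Consider first a free *trimer*: three particles joined by two bonds $U$, with centre of mass at rest at the origin. As $m\to\infty$ it becomes a billiard in the rhombus $|r_1|,|r_2|\le1$. The obtuse corners are $q=\pm A$, with $A=(-1,2,-1)/3$. We use two kinds of flight.

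- A *diagonal* joins $A$ and $-A$. Both end particles move uniformly between $-1/3$ and $1/3$.
- The *left loop* at $A$ goes straight to $(2,-1,-1)/3$, meets a wall at right angles, and returns. The left particle reaches $2/3$ while the right one rests. The right loop is its mirror image, and the loops at $-A$ are their negatives.

Near $A$ put $r_1=1+y_1/m$ and $r_2=-1-y_2/m$, and let primes denote derivatives with respect to $mt$. The limiting equations are

$$y_1''=-2e^{y_1}-e^{y_2},\qquad y_2''=-e^{y_1}-2e^{y_2}.\tag{13}$$

We show that this corner can turn a diagonal into a loop. Take the orbit arriving with $y'=(1,1)$ and $y_1-y_2=b$; other speeds follow by scaling. Let $I_i=\int e^{y_i}>0$. Energy conservation gives $I_1^2+I_1I_2+I_2^2=I_1+I_2$, so the outgoing velocity is

$$y'=-\frac{\big(I_1(I_1+2I_2),\;I_2(I_2+2I_1)\big)}{I_1+I_2}.$$

Both components are negative. The forces therefore decay exponentially, and the outgoing data depend smoothly on $b$.

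At $b=0$ the orbit returns along the diagonal. As $b\to\infty$, it converges on every half-line $(-\infty,t_0]$ to the collision with the first wall alone, for which $I_1=1$. Thus $\liminf I_1\ge1$. The energy relation, written as $I_2^2=(1-I_1)(I_1+I_2)$, then forces $I_2\to0$. The outgoing ratio $y_2'/y_1'$ goes from $1$ to $0$ and so takes the value $1/2$, which is the direction of the left loop. Symmetry and time reversal give all the other passages between a diagonal and a loop.

In each of these passages, including the diagonal return, the outgoing direction has nonzero derivative with respect to the impact parameter. Otherwise there would be a solution $\xi$ of the linearization of (13), not proportional to $y'$, with $\xi'\to0$ at both ends. Such a $\xi$ is bounded and satisfies $\int e^{y_i}\xi_i=0$. The functions

$$\zeta_i=e^{-y_i}\int_{-\infty}^{\,\cdot}e^{y_i}\xi_i$$

are then bounded together with their derivatives. Substituting $\xi_i=\zeta_i'+y_i'\zeta_i$ in the linearized equations, integrated once, gives

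$$(e^{y_1}\zeta_1')'=e^{y_1+y_2}(\zeta_1-\zeta_2)=-(e^{y_2}\zeta_2')'.$$

Multiplying by $\zeta_1$ and $\zeta_2$ and integrating by parts, we find

$$\int\left[e^{y_1}\zeta_1'^2+e^{y_2}\zeta_2'^2+e^{y_1+y_2}(\zeta_1-\zeta_2)^2\right]=0.$$

Hence $\zeta_1=\zeta_2$ is constant and $\xi\propto y'$, a contradiction.

These passages can be joined at finite $m$. An *itinerary* is a sequence of successive flights $0,\dots,J$ that starts and ends at the middle of a diagonal and has no two consecutive loops. We work at unit speed, since other energies follow from the homogeneity of $U$.

Describe a nearby orbit by its tangent lines at the middle of each straight leg. For flight $j$, of length $\ell_j$, let $\vartheta_j$ be the angular deviation. Define the *offsets* $s_j$ and $x_j$ as $m$ times the signed distances of the tangent line from the initial and final corners. On a diagonal,

$$x_j-s_j=m\ell_j\sin\vartheta_j.$$

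The same holds on an unfolded loop, with an error $o(1)$ in $C^1$ as a function of $(s_j,m\vartheta_j)$. Indeed, near the wall the second bond exerts an exponentially small force. The first bond alone reflects specularly and displaces the line by $O(\vartheta_j/m)$. Thus $\vartheta_j=O(1/m)$ in $C^1$ as a function of bounded offsets.

At a corner, the map $(\vartheta_{j-1},x_{j-1})\mapsto(\vartheta_j,s_j)$ and the rescaled time delay converge in $C^1$ to those of (13). On bounded intervals of $mt$ this is continuous dependence on the vector field. On the incoming and outgoing legs, the first three derivatives of $(1+y_i/m)^m$ are bounded by $e^{y_i/2}$, and both $y_i$ decrease linearly away from the corner. Dominated convergence therefore applies to the integral equations for the orbit and its first variation.

Now prescribe $(s_0,x_J)\in[-3,3]^2$ and treat the other offsets as unknowns. At $m=\infty$ all $\vartheta_j$ vanish, the corner equations decouple, and each has the nondegenerate solution found above. For large $m$, the implicit function theorem gives a locally unique orbit following the itinerary. It has three properties.

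(a) Its intermediate offsets and passage times converge to constants. The offsets at a corner between two diagonals tend to zero.

(b) Their derivatives with respect to $(s_0,x_J)$ are $O(1/m)$, since these data enter the corner equations only through $\vartheta_0$ and $\vartheta_J$.

(c) The first two derivatives of the flow along it are bounded by a power of $m$, depending on the itinerary. To see this, note that $U''\le Cm^2$ always, and $U''\le1$ outside boundedly many intervals of length $Cm^{-1}\log m$. Gronwall's inequality, with the norm $m|\delta q|+|\delta\dot q|$ inside these intervals, bounds the first derivative. Duhamel's formula then bounds the second.

We now assemble the chain. Every $N\ge20$ is a sum of fives and sixes. We can therefore divide the ring into $L$ *fast* trimers alternating with $L$ *slow* cells, each a dimer or a trimer, with $N/6\le L\le N/5$. Slow cells have nominal energy $e_0$, a small constant, and fast cells have nominal energy $N/L-e_0$. Slow trimers use only diagonals. Up to $o(1)$, the end particles of a slow cell follow a triangular wave of amplitude $1/2$ (dimer) or $1/3$ (trimer).

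We fix $e_0<10^{-3}$ so small that slow end particles move less than $10^{-3}$ during one oscillation and one loop of a fast cell. This is to hold for all energies within $e_0/2$ of the nominal ones. Put $\eta=e_0/20$, and let $T$ be twenty times the longest limiting slow period in this range.

Call the bonds between cells *junctions*. At each one, let $q_{\rm sl}$ be the end belonging to the slow cell. Introduce three variables, initially zero, by

$$\dot\Xi=\gamma(Y-\Xi),\qquad \dot Y=\gamma^{-1}V'(r)+\gamma(Y-\Xi),\qquad \dot W=V'(r)\,\dot q_{\rm sl},\tag{14}$$

where $\gamma=0.94^m$. Then $\ddot\Xi=V'(r)$.

All centres of mass start at rest at zero, so that of a cell with $M$ particles is $(\Xi_{\rm right}-\Xi_{\rm left})/M$. If each junction potential is counted in the adjacent fast cell, the total energy of any cell changes by $W_{\rm right}-W_{\rm left}$. Moreover, $|\Xi|\le2\eta$ as long as $|Y|\le2\eta$. It thus suffices to keep $Y$ and $W$ small at each junction. We regard (14) and the internal motions of the cells as a closed system.

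At multiples of $T$, each trimer will lie on an orbit whose itinerary consists of two full diagonal oscillations. Its coordinates are the boundary offsets $s,x$ of that orbit, its internal energy $e$, and the time $\phi$ elapsed along it. This time will lie between $1/4$ and $7/4$ periods. A dimer needs only $e$ and $\phi$.

Collect the $x$ coordinates of the $d\ge L$ trimers in a vector $x$. Collect all other coordinates, including (14), in $z$, and use maximum norms. A *disk* is a graph $z=\psi(x)$ over $[-1,1]^d$ with $\|D\psi\|\le\delta$. The constant $\delta<\eta/2$ is chosen small after $T$, and $m$ is chosen last.

The first disk has $s=\Xi=Y=W=0$ and $\phi$ equal to one nominal period. Its internal energies are chosen to make the total energy of each cell exactly nominal. This is possible by contraction, since the two energies differ by an exponentially small term in $C^1$. The disk therefore lies on the surface (3).

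Suppose we have reached a disk on which $|Y|,|W|\le\eta$ and $|\Xi|\le2\eta$. Its internal energies are then within $3\eta$ of the nominal ones. We choose itineraries for the next time $T$ by inspecting its point $x=0$. Each itinerary begins and ends with at least three diagonal oscillations, and its length is chosen to bring $\phi$ back between $1/2$ and $3/2$ periods. Each fast cell makes one left loop and one right loop, one in each half of the step. *Their order is free.*

To time a loop, wait until the adjacent slow particle passes $\mp1/4$ in a chosen direction, and insert the loop at the next visit to $\pm A$. The junction then reaches $|r|\approx2/3+1/4$. The corner determines the sign of $r$, and the direction determines the sign of $r\dot q_{\rm sl}$. We make these signs opposite to those of $Y$ and $W$, respectively.

For small $\delta$ and large $m$, these itineraries have the following properties at every junction, for all $z$ within $\delta$ of $\psi(0)$:

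- The peak of $|r|$ lies between $0.91$ and $0.925$.
- One has $|r|<0.85$ except near that peak, where $r$ and $\dot q_{\rm sl}$ keep their signs and $|\dot q_{\rm sl}|\ge c$.

Consider first the uncoupled motion, with harmonic and junction forces removed and the variables (14) frozen. Let bars denote values after the step. By (a) and (b), for $\bar x\in[-2,2]^d$,

$$x=X(z,\bar x),\qquad \bar z=Z(z,\bar x),\tag{15}$$

where $X=o(1)$, $\bar s=o(1)$, $\|DX\|+\|\partial_{\bar x}Z\|\le C/m$ and $\|\partial_zZ\|\le C$.

Near these orbits the omitted terms and their first derivatives are at most $m^C(0.93/0.94)^m$. Each involves boundedly many variables, so this bound is independent of $N$. By (c) and Duhamel's formula, the true motion from the same initial point is exponentially close to the uncoupled one in $C^1$. So are its final coordinates, which are read off at transversal sections and have polynomially bounded derivatives. Inverting the resulting near-identity change of $\bar x$, we obtain (15) for the true motion, with the same bounds, on $[-1,1]^d$.

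The equation $x=X(\psi(x),\bar x)$ is a contraction. Its solution has $\|\partial x/\partial\bar x\|\le C/m$, and $\bar z$ becomes a function of $\bar x$ with slope at most $C/m<\delta$. The image of the disk thus contains a new disk.

It remains to check $Y$ and $W$. The peak delivers an impulse $\int V'\,dt$ of modulus at least $0.9^m$, and work of modulus at least $c\,0.9^m$. The rest of the step contributes at most $Cm\,0.86^m$ to either. The drift term in (14) contributes $O(\gamma^2)=O(0.89^m)$ to $\gamma\,\Delta Y$. Hence $\Delta Y$ and $\Delta W$ have the signs we chose, while $Y$ and $W$ vary by only $o(1)$ during the step.

At a point where $|Y|\le\eta/2$, we therefore still have $|\bar Y|\le\eta$. At any other point, $Y$ has the same sign as at $x=0$, so $|Y|$ decreases. The same argument applies to $W$, and the induction is complete.

Each step offers $2^L$ choices of order. Two orbits making different choices separate by at least $1/4$: in the first half of that step, some end particle reaches a distance near $2/3$ from its cell's centre in one orbit and stays within $1/3+o(1)$ in the other. So $j$ steps give $2^{Lj}$ separated orbits, and the entropy is at least $L\log2/T$.

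By compactness every infinite sequence of choices is realized. The variational principle, applied to the closure of these forward orbits, gives an ergodic measure with at least half this entropy. The $d$-dimensional tangent spaces of the disks expand by at least $cm$ per step. This uniform growth passes to the closure, so the measure has at least $d$ exponents no smaller than $\log(cm)/T$.

For an upper bound, take any invariant measure. The virial identity gives $\sum r_nV'(r_n)=\sum\dot q_n^2\le2N$ on average. Hölder's inequality then bounds the mean of $\sum V''(r_n)$ by $CmN$. Apply (7) to this measure in the constant frame $(m^{1/4}\delta q,m^{-1/4}\delta\dot q)$. The sum of its positive exponents is at most $CN\sqrt m$ on average, and by Ruelle's inequality [10] so is its entropy.

This proves the second result. *There is an absolute $m_0$ such that, for all even $m\ge m_0$, all $N\ge20$ and all $\Omega\ge2^m$,*

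$$\boxed{\;c\,N\,\Omega\le S_{\rm top}\le C\sqrt m\,N\,\Omega.\;}\tag{16}$$

*Moreover, the energy surface carries an ergodic invariant measure with entropy at least $cN\Omega$ and with at least $N/6$ Lyapunov exponents exceeding $c\,\Omega\log m$.*

In summary, for each sufficiently steep chain the law $N(E/N)^{1/2-1/(2p+2)}$ holds from both sides for the topological entropy. At high energy the equilibrium entropy is smaller by a factor of at least $c\,m/\log^2m$, so the highly unstable orbits are not representative of equilibrium.

A heuristic count suggests that the rate in (11) is the true one. A collision occurring when an adjacent bond is at distance $y/m$ from its wall should expand by about $m^2e^{-y}$. Integrating the positive part of the logarithm against $dy/m$ gives the order $m^{-1}\log^2m$. We have not proved this, nor any positive lower bound on the microcanonical entropy. We also have no bound on $\lambda_1$ uniform in $N$, and we have not computed $m_0$. Our results do not conflict with the numerical accuracy of the modulational estimate at $p=1,2,3$.

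---

[1] R. Livi, A. Politi and S. Ruffo, J. Phys. A **19**, 2033 (1986).

[2] J.-P. Eckmann and C. E. Wayne, J. Stat. Phys. **50**, 853 (1988).

[3] L. Casetti, R. Livi and M. Pettini, Phys. Rev. Lett. **74**, 375 (1995).

[4] T. Dauxois, S. Ruffo and A. Torcini, Phys. Rev. E **56**, R6229 (1997).

[5] T. Dauxois, S. Ruffo and A. Torcini, arXiv:cond-mat/9803001.

[6] OpenAI, *Positive Metric Entropy for the Standard Map at Large Parameters*, preprint (2026), github.com/openai/math. This work proves positivity.

[7] S. Slijepčević, arXiv:2611.09361. This work proves the asymptotics $\log k+O(1)$.

[8] D. Bambusi, A. Carati and A. Maiocchi, arXiv:2606.07018.

[9] See, e.g., C. B. Mendl and H. Spohn, arXiv:1607.05205.

[10] Ya. B. Pesin, Russ. Math. Surv. **32**(4), 55 (1977); D. Ruelle, Bol. Soc. Bras. Mat. **9**, 83 (1978). For a smooth flow on a compact manifold, the entropy of an invariant probability measure is at most the mean sum of its positive exponents, with equality for smooth measures.

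[11] H. E. Oeri, *Convex Optimization Methods for Bounding Lyapunov Exponents*, Ph.D. thesis, University of Victoria (2023).

[12] K. Ahnert and A. Pikovsky, arXiv:0808.3059.

[13] H. Yoshida, Celest. Mech. **32**, 73 (1984). For the $\pi$-mode, see K. Yoshimura, Phys. Rev. E **70**, 016611 (2004). This formula is not used in our proofs.

[14] D. Turaev and V. Rom-Kedar, *Soft billiards with corners*, arXiv:nlin/0209061.

[15] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990); S. V. Bolotin and R. S. MacKay, Celest. Mech. Dyn. Astron. **77**, 49 (2000).

[16] V. Gelfreich and D. Turaev, Commun. Math. Phys. **283**, 769 (2008). The disk induction also follows the blender idea of C. Bonatti and L. J. Díaz, Ann. Math. **143**, 357 (1996).
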